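\documentclass[preprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Optimal lower bounds on the $C_q$ moments from the elastic to total cross section ratio in proton interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eikonal calculations find that the multiplicity moments $C_q$ grow from ISR to LHC energies, but each calculation is tied to a particular fitted eikonal. We determine the exact range of $C_q$ that the cross sections allow, for all eikonals that are logarithmically convex in $b^2$ and for any number of Good--Walker channels. This class contains the QCD-inspired dynamical gluon mass eikonal and every positive sum of Gaussians. In the string model we prove that, at a given ratio of elastic plus diffractive to inelastic cross sections, the Gaussian eikonal gives the narrowest KNO function. The result is an optimal lower bound on every $C_q$, in closed form, which increases with $\sigma_{el}/\sigma_{tot}$ and diverges in the black disk limit. We obtain the corresponding bounds on $C_2,\dots,C_5$ for cut Pomerons, and we find exactly when the bound survives in the $U$-matrix scheme. The bounds are compared with measurements and with earlier predictions.
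\end{abstract}

\maketitle

\section{Introduction}

The probability $P_n$ of producing $n$ charged hadrons in a proton collision is beyond the reach of perturbative QCD. Unitarity does, however, connect it with elastic scattering, since the eikonal that builds the elastic amplitude also distributes the inelastic events in impact parameter $b$. The shape of $P_n$ is measured by the moments $C_q=\langle n^q\rangle/\langle n\rangle^q$, which are independent of the energy when KNO scaling \cite{KNO} holds.

Experimentally, both $C_q$ and $\sigma_{el}/\sigma_{tot}$ are nearly constant over the ISR range, and both increase above it \cite{Review}. The idea that these facts are connected is old \cite{Barshay,Deus,Lam}, and it has been developed in Refs.~\cite{BMV,JS}. Beggio \cite{Beggio}, building on work with Luna \cite{BL}, combined the dynamical gluon mass (DGM) eikonal with a string model. He computed $C_2,\dots,C_5$ up to 14 TeV and predicted a strong KNO violation at the LHC. More recently, Oueslati and Trabelsi \cite{OT} carried the string model over to the $U$-matrix scheme. Luna and Ryskin \cite{LR1,LR2} computed $P_n$ from cut Pomerons, with up to five Good--Walker channels. All these works evaluate $P_n$ numerically for a fitted profile, so they leave open how much KNO violation the cross sections actually require. We are not aware of an earlier inequality that answers this question.

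In the present work we answer it for a class of eikonals that is defined by one convexity condition. The class contains the absorptive profiles of Refs.~\cite{Beggio,BL,OT,LR2}. Our main result, Theorem 1, gives the complete set of values that $C_q$ can take at a given cross section ratio. It needs neither the DGM parameters nor the one-channel approximation, a limitation discussed in Ref.~\cite{Beggio}. The tools are classical ones from the theory of convex orderings \cite{KN,SS}. The new step is the comparison of Lorenz curves in Sec.~III\,C, which works for every value of the multiplicity exponent.

Section II sets out the models and the class of eikonals. In Sec.~III we derive the bounds and compare them with data. Section IV contains our conclusions.

\section{Geometrical Approach}

We work at fixed $\sqrt s$. Let $\alpha$ label finitely many pairs of Good--Walker states \cite{GW}, with probabilities $p_\alpha>0$ and opacities $\Omega_\alpha(b)=2\chi_{I,\alpha}(s,b)$. The eikonal is taken to be purely absorptive, and real parts are restored in Sec.~III\,B. With
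\begin{equation}
G(x)=1-e^{-x},\qquad T(x)=1-e^{-x/2},
\end{equation}
the cross sections are
\begin{equation}
\sigma_{in}=\sum_\alpha p_\alpha\int d^2b\,G(\Omega_\alpha),\qquad
\sigma_{el}+\sigma_D=\sum_\alpha p_\alpha\int d^2b\,T(\Omega_\alpha)^2 .
\end{equation}
Here $\sigma_D$ is the low-mass diffractive cross section, which vanishes for one channel, and $\sigma_{tot}=\sigma_{in}+\sigma_{el}+\sigma_D$ is assumed finite. Multiplicity distributions always refer to the events counted in $\sigma_{in}$. The only elastic input will be the ratio
\begin{equation}
R=\frac{\sigma_{el}+\sigma_D}{\sigma_{in}}\ \ge\ \frac{\sigma_{el}}{\sigma_{tot}-\sigma_{el}} .
\label{R}
\end{equation}

On the profile we impose one condition.

\medskip\noindent
(L) \emph{Each $\Omega_\alpha$ is positive and continuous for $b\ge0$, it tends to zero at large $b$, and $\ln\Omega_\alpha$ is a convex function of $b^2$.}
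\medskip

By H\"older's inequality, every positive superposition of Gaussians in $b$ satisfies (L). The DGM overlap density is such a superposition:
\begin{equation}
W(b;\mu)=\frac{\mu^2}{96\pi}(\mu b)^3K_3(\mu b)
=\frac{\mu^2}{24\pi}\int_0^\infty d\tau\,\tau^2e^{-\tau-\mu^2b^2/4\tau}.
\end{equation}
Hence the sum of the quark-quark, quark-gluon and gluon-gluon terms satisfies (L) at all energies, for all positive strengths and all masses $\mu_{ij}$. As in Ref.~\cite{Beggio}, the small odd eikonal is dropped. Condition (L) also holds for sums of Regge poles with linear trajectories and positive exponential or dipole vertices, if the $t$ dependence of the signature phase is neglected.

Let $X$ be the opacity at which an inelastic event takes place. It is the random variable defined by
\begin{equation}
\langle F(X)\rangle=\frac1{\sigma_{in}}\sum_\alpha p_\alpha\int d^2b\,G(\Omega_\alpha)F(\Omega_\alpha).
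\end{equation}
The string model of Refs.~\cite{BMV,BL,Beggio}, summed over channels, states that the KNO variable $z=n/\langle n\rangle$ is
\begin{equation}
z=\eta\,\frac{f(X)}{\langle f(X)\rangle},\qquad f(x)=x^\gamma .
\label{string}
\end{equation}
The exponent $\gamma$ is the parameter $2A$ of Ref.~\cite{Beggio}. The positive variable $\eta$ is independent of $X$, has unit mean and describes the elementary distribution. We treat $z$ as continuous, and we denote its density, normalized to one, by $\Phi(z)$. Then
\begin{equation}
C_q=c_q\,\frac{\langle f(X)^q\rangle}{\langle f(X)\rangle^q},\qquad c_q=\langle\eta^q\rangle .
\end{equation}
The law of $\eta$ is arbitrary, provided $c_q$ is finite. The usual choice is a gamma distribution of shape $K$, for which $c_q=\Gamma(K+q)/[K^q\Gamma(K)]$.

We also consider the cut-Pomeron model \cite{AGK,LR2}. There the number $N\ge1$ of cut Pomerons has the distribution
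\begin{equation}
\Pi_N=\frac1{\sigma_{in}}\sum_\alpha p_\alpha\int d^2b\,\frac{\Omega_\alpha^N}{N!}\,e^{-\Omega_\alpha}.
\label{agk}
\end{equation}

\section{Results and discussion}

\subsection{Inelastic overlap functions}

We first express (L) as a property of $X$. Define
\begin{equation}
H(x)=\int_0^x\frac{G(v)}{v}\,dv,\qquad h=H^{-1},\qquad
y(x)=\frac{T(x)^2}{G(x)}=\tanh\frac x4 .
\end{equation}
Thus $H$ is the entire exponential integral, and $R=\langle y(X)\rangle$.

\medskip\noindent
\textbf{Lemma 1.} \emph{Under (L), $X$ is bounded and has the density $w(x)G(x)/x$, where $w\ge0$ is nonincreasing. If $Q(t)$, $0<t<1$, is the quantile function of $H(X)$, then $Q$ is continuous and $Q(t)/t$ is nondecreasing.}

\emph{Proof.} By (L), $\ln\Omega_\alpha$ is a convex and strictly decreasing function of the area $\pi b^2$. Its inverse $S_\alpha(v)$, extended by zero for $v\ge\ln\Omega_\alpha(0)$, is convex and nonincreasing. So $w_\alpha(x)=-S_\alpha'(\ln x)$ is nonnegative and nonincreasing, and $\int d^2b\,F(\Omega_\alpha)=\int F(x)w_\alpha(x)\,dx/x$. Take $w=\sum_\alpha p_\alpha w_\alpha/\sigma_{in}$.

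Since $dH=G\,dx/x$, the variable $H(X)$ has the nonincreasing density $w(h(u))$. Its quantile function is therefore convex, with $Q(0^+)=0$. $\square$

\medskip
It follows that $w(x)=\int_{\ell>x}d\rho(\ell)$ almost everywhere, for a positive measure $\rho$. This is Khinchine's representation of a monotone density. For a Gaussian $\Omega=\lambda e^{-b^2/b_0^2}$, the function $w$ is constant on $(0,\lambda)$ and zero beyond, so that $Q(t)=H(\lambda)\,t$. We denote this variable by $X_\lambda$. It does not depend on $b_0$.

We need three estimates on the overlap function. Put
\begin{equation}
d(x)=1-\frac{G(x)}{H(x)},\qquad a(x)=xy'(x)=\frac{x/4}{\cosh^2(x/4)} .
\end{equation}

\noindent
\textbf{Lemma 2.} \emph{(i) The function $h(u)/u$ is increasing, and $h(\theta u)/h(u)$ is nondecreasing in $u$ for each $\theta\ge1$.
(ii) $0\le d(x)\le 2x/(2x+7)$.
(iii) If $0<v\le x'$, then $d(v)\,a(x')\le a(v)$.}

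\emph{Proof.} (i) We have $d\ln h/d\ln u=H(x)/G(x)$ at $x=h(u)$, and
\[
\frac{H(x)}{G(x)}=\int_0^1\frac{G(tx)}{G(x)}\,\frac{dt}{t}.
\]
The function $xG'/G=x/(e^x-1)$ decreases. Hence $G(tx)/G(x)$ increases strictly with $x$, starting from the value $t$. So $H/G$ increases from 1. This gives (i), and also $d\ge0$.

(ii) The function $D=(2x+7)G-7H$ vanishes at $x=0$, and
\[
xe^xD'(x)=x^2\Big(\frac12-\frac x6+\frac{x^2}{24}\Big)+\sum_{m\ge5}\frac{2m-7}{m!}\,x^m>0,
\]
because the quadratic has a negative discriminant. Thus $G/H\ge7/(2x+7)$.

(iii) Let $\tau=v/4$. The function $\tau/\cosh^2\tau$ decreases for $\tau\ge1$, because $2\tau\tanh\tau>1$ there. In that range $a(x')\le a(v)$, and $d\le1$ gives the claim.

For $\tau<1$ we use $a\le1/2$, which follows from $\cosh^2\tau\ge1+\tau^2$. With (ii),
\[
d(v)\,a(x')\le\frac{4\tau}{8\tau+7}\le\frac{\tau}{\cosh^2\tau}=a(v).
\]
The second inequality says that $4\cosh^2\tau\le8\tau+7$. It holds at $\tau=0$ and at $\tau=1$, and hence in between by convexity. $\square$

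\subsection{Cross sections}

From $T^2=2T-G$ we obtain the familiar Gaussian ratios
\begin{equation}
R_G(\lambda)=\frac{2H(\lambda/2)}{H(\lambda)}-1,\qquad
r_G(\lambda)=\frac{R_G}{1+R_G}=1-\frac{H(\lambda)}{2H(\lambda/2)} .
\label{RG}
\end{equation}
Since $R_G(\lambda)=\int_0^1y\big(h(H(\lambda)t)\big)\,dt$, this function increases strictly from 0 to 1. The hypothesis of our theorems will be $R\ge R_G(\lambda)$. By Eq.~(\ref{R}) it holds whenever $\sigma_{el}/\sigma_{tot}\ge r_G(\lambda)$, so $\sigma_D$ need not be known.

Assume that $R\ge R_G(\lambda)$, and put
\begin{equation}
\Lambda=H(\lambda),\qquad x(t)=h(Q(t)),\qquad x_*(t)=h(\Lambda t).
\end{equation}
Here $x(t)$ and $x_*(t)$ are the quantile functions of $X$ and $X_\lambda$. The hypothesis reads
\begin{equation}
\int_0^1\big[y(x(t))-y(x_*(t))\big]\,dt\ge0 .
\label{hyp}
\end{equation}
By Lemma 1 there is a point $t_0$ such that
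\begin{equation}
x(t)<x_*(t)\quad(t<t_0),\qquad x(t)\ge x_*(t)\quad(t>t_0).
\label{cross}
\end{equation}
Equation~(\ref{hyp}) excludes $t_0=1$, so $0\le t_0<1$. We shall also use the following form of the crossing criterion of Ref.~\cite{KN}.

\medskip\noindent
\textbf{Lemma 3.} \emph{Let $g$ and $g_*$ be bounded nondecreasing functions on $(0,1)$. Suppose that $g\le g_*$ below some point $\bar t$, that $g\ge g_*$ above it, and that $\int g\ge\int g_*$. Then $\int\psi(g)\ge\int\psi(g_*)$ for every nondecreasing convex $\psi$.}

\emph{Proof.} Integrate $\psi(g)-\psi(g_*)\ge\psi'(g_*)(g-g_*)\ge\psi'(g_*(\bar t))(g-g_*)$, where $\psi'$ is the right derivative. $\square$

\medskip
A real part of the eikonal can be included as follows. Suppose that $|\chi_R|\le\kappa\chi_I$ in each channel. Then $X$ is unchanged, but the measured ratio $R_c$ differs from $R=\langle y(X)\rangle$. We have
\[
|1-e^{i\chi}|^2=T^2+2e^{-\chi_I}(1-\cos\chi_R)\le T^2+\kappa^2\chi_I^2e^{-\chi_I}.
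\]
For $\kappa^2<2\ln2$ this yields
\begin{equation}
R\ge\frac{R_c}{1+\kappa^2},\qquad 1-R\le\frac{1-R_c}{1-\kappa^2/(2\ln2)} .
\label{real}
\end{equation}
The first inequality follows from $\chi_Ie^{-\chi_I/2}\le T$. For the second, write
\[
R_c-R\le\kappa^2\!\int\! d\rho(\ell)\!\int_0^{\ell/2}\!ve^{-v}dv,\qquad
1-R=\int\! d\rho(\ell)\!\int_0^{\ell/2}\!2e^{-v}(1-e^{-v})\frac{dv}v .
\]
The ratio of the two inner integrands increases with $v$. So the ratio of the inner integrals is at most its limit at $\ell=\infty$, which is $1/(2\ln2)$.

\subsection{$C_q$ moments}

For the Gaussian eikonal, Eq.~(\ref{string}) gives $C_q=c_q\,{\cal C}_q(\lambda)$, where
\begin{equation}
{\cal C}_q(\lambda)=\frac{H(\lambda)^{q-1}M_{q\gamma}(\lambda)}{M_\gamma(\lambda)^q},\qquad
M_\nu(\lambda)=\int_0^\lambda G(x)x^{\nu-1}dx=\frac{\lambda^\nu}{\nu}-\Gamma(\nu)+\Gamma(\nu,\lambda).
\label{Cq}
\end{equation}
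Let $\Phi_\lambda$ be the corresponding KNO function. We now show that it is the narrowest one possible. We allow a multiplicity function that grows faster than the power in Eq.~(\ref{string}).

\medskip\noindent
\textbf{Theorem 1.} \emph{Assume (L) and $R\ge R_G(\lambda)$. Let $\gamma>0$, and let $f(x)/x^\gamma$ be positive and nondecreasing. Then, for every convex function $\psi$,}
\begin{equation}
\int\psi(z)\Phi(z)\,dz\ \ge\ \int\psi(z)\Phi_\lambda(z)\,dz .
\label{cx}
\end{equation}
\emph{In particular, for every real $q>1$,}
\begin{equation}
C_q\ \ge\ c_q\,{\cal C}_q(\lambda),
\label{main}
\end{equation}
\emph{and ${\cal C}_q(\lambda)$ is strictly increasing. If $f=x^\gamma$ and $R=R_G(\lambda)$, equality holds in Eq.~(\ref{main}) exactly when every channel is a Gaussian with central opacity $\lambda$. Every larger value of $C_q$ also occurs at the same $R$.}

\medskip
\emph{Proof.} The main step is to show that for each $t_1\in(0,1)$ there is a number $c>0$ with
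\begin{equation}
\int_0^{t_1}x^\gamma dt\le c^\gamma\int_0^{t_1}x_*^\gamma dt,\qquad
\int_{t_1}^1x^\gamma dt\ge c^\gamma\int_{t_1}^1x_*^\gamma dt .
\label{two}
\end{equation}
Put $\theta=Q(t_1)/(\Lambda t_1)$. By Lemma 1, $x(t)\le h(\theta\Lambda t)$ for $t\le t_1$, and $x(t)\ge h(\theta\Lambda t)$ for $t\ge t_1$.

\emph{Case $\theta\ge1$.} Take $c=h(\theta\Lambda t_1)/h(\Lambda t_1)$. Lemma 2(i) gives $x\le cx_*$ below $t_1$ and $x\ge cx_*$ above it. This proves Eq.~(\ref{two}).

\emph{Case $\theta<1$.} Now $t_1<t_0$, and we take $c=\theta$. The first inequality in Eq.~(\ref{two}) follows from $h(\theta u)\le\theta h(u)$. For the second, define
\[
x_0=x_*(t_0),\qquad \beta=\inf_{x'\ge x_0}\frac{\gamma x'^{\,\gamma}}{a(x')}>0 .
\]
We claim that
\begin{equation}
x^\gamma-\theta^\gamma x_*^\gamma\ \ge\ \beta\,[\,y(x)-y(x_*)\,]\qquad\text{for } t_1<t<1 .
\label{key}
\end{equation}

For $t\ge t_0$ we have $x\ge x_*\ge x_0$. On $[x_*,x]$ the definition of $\beta$ gives $\gamma v^{\gamma-1}\ge\beta y'(v)$. Integrating, and using $\theta<1$, we obtain Eq.~(\ref{key}).

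For $t_1<t<t_0$ we have $x<x_*\le x_0$ and $\theta\le Q(t)/(\Lambda t)=H(x)/H(x_*)$. Keep $t$ fixed, and consider
\[
g(v)=\left[\frac{vH(x)}{H(v)}\right]^\gamma,\qquad x\le v\le x_* .
\]
This function satisfies $g(x)=x^\gamma$, $g(x_*)\ge\theta^\gamma x_*^\gamma$ and $g(v)\le v^\gamma$. Moreover,
\[
g'(v)=\gamma\,g(v)\,\frac{d(v)}{v}\le\frac{\gamma v^\gamma d(v)}{a(v)}\,y'(v)\le\beta y'(v).
\]
The last step holds because Lemma 2(iii) gives $v^\gamma d(v)/a(v)\le x'^{\,\gamma}/a(x')$ for all $x'\ge x_0\ge v$. Integration from $x$ to $x_*$ proves Eq.~(\ref{key}) in this range too.

The right side of Eq.~(\ref{key}) has a nonnegative integral over $(0,1)$, by Eq.~(\ref{hyp}). It is negative on $(0,t_1)$, by Eq.~(\ref{cross}). Its integral over $(t_1,1)$ is therefore nonnegative, and Eq.~(\ref{two}) follows.

\emph{Convex order.} The ratio $f(x(t))/x(t)^\gamma$ is at most its value at $t_1$ when $t<t_1$, and at least that value when $t>t_1$. Together with Eq.~(\ref{two}), this gives
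\[
\frac{\int_0^{t_1}f(x)\,dt}{\int_0^1f(x)\,dt}\le\frac{\int_0^{t_1}x_*^\gamma\,dt}{\int_0^1x_*^\gamma\,dt}\qquad(0<t_1<1).
\]
The two sides are the Lorenz curves of $Z=f(X)/\langle f(X)\rangle$ and $Z_*=X_\lambda^\gamma/\langle X_\lambda^\gamma\rangle$. For nonnegative variables of unit mean, this inequality is equivalent to $\langle\psi(Z)\rangle\ge\langle\psi(Z_*)\rangle$ for all convex $\psi$ (Ref.~\cite{SS}, Sec.~3.A). Applying it to $\psi(\eta\,\cdot)$ and averaging over $\eta$ proves Eqs.~(\ref{cx}) and (\ref{main}).

\emph{Equality and monotonicity.} Let $f=x^\gamma$. We have
\[
\langle Z^q\rangle=q(q-1)\int_0^\infty\tau^{q-2}\langle(Z-\tau)_+\rangle\,d\tau .
\]
Equality in Eq.~(\ref{main}) therefore forces $\langle(Z-\tau)_+\rangle=\langle(Z_*-\tau)_+\rangle$ for all $\tau$. Hence $X$ has the law of $cX_\lambda$ for some $c>0$.

If $R=R_G(\lambda)$, then $c=1$, since $y$ is strictly increasing. So $w$ is constant on $(0,\lambda)$ and zero beyond. Each $w_\alpha$ is nonincreasing and must then have the same form, which makes each channel a Gaussian with central opacity $\lambda$. The converse is immediate.

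Next take $X=X_{\lambda'}$ with $\lambda'>\lambda$. Equality would require $c=\lambda'/\lambda>1$ and a constant ratio $G(x)/G(x/c)$. This is impossible, so ${\cal C}_q(\lambda')>{\cal C}_q(\lambda)$.

\emph{Larger values.} Take two Gaussian channels with central opacities $\lambda_1\le\lambda\le\lambda_2$. Choose their widths so that they contribute the fractions $1-\epsilon$ and $\epsilon$ of $\sigma_{in}$, with $0<\epsilon<R$. Let $\lambda_2$ increase from $\lambda$ to infinity, and adjust $\lambda_1$ so that $(1-\epsilon)R_G(\lambda_1)+\epsilon R_G(\lambda_2)=R$. Then $C_q$ varies continuously, starting from $c_q{\cal C}_q(\lambda)$. It is at least $\epsilon c_q{\cal C}_q(\lambda_2)$, which tends to infinity by Eq.~(\ref{Cq}). $\square$

\subsection{Cut Pomerons}

Let $s_j=S(q,j)/j$, where $S(q,j)$ are the Stirling numbers of the second kind. For a Gaussian eikonal, the distribution (\ref{agk}) is the classical one of Ref.~\cite{TM}, and its moments are
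\begin{equation}
{\cal D}_q(\lambda)=\left[\frac{H(\lambda)}{\lambda}\right]^{q-1}\sum_{j=1}^qs_j\lambda^{j-1}.
\label{Dq}
\end{equation}

\noindent
\textbf{Theorem 2.} \emph{Assume (L) and $R\ge R_G(\lambda)$. Suppose that the mean multiplicity of events with $N$ cut Pomerons is proportional to $N$, with arbitrary fluctuations about this mean. Then, for $q=2,3,4,5$,}
\begin{equation}
C_q\ \ge\ \frac{\langle N^q\rangle}{\langle N\rangle^q}\ \ge\ {\cal D}_q(\lambda).
\label{pom}
\end{equation}
\emph{The function ${\cal D}_q$ is strictly increasing. Both inequalities are equalities for the Gaussian of central opacity $\lambda$ when $n$ is proportional to $N$.}

\emph{Proof.} The first inequality is Jensen's inequality at fixed $N$.

For the second, note that $x/G(x)=x/2+(x/2)\coth(x/2)$ is increasing and convex in $x$, and that $x=4\,{\rm artanh}\,y$ is increasing and convex in $y$. Apply Lemma 3 to $g=y(x)$ and $g_*=y(x_*)$. This gives
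\[
\langle N\rangle=\langle X/G(X)\rangle\ge\lambda/H(\lambda).
\]
The function $H(\ell)/\ell=\int_0^1\!\int_0^1e^{-\ell tt'}dt\,dt'$ is decreasing and convex. So $\langle N\rangle=\lambda_1/H(\lambda_1)$ for some $\lambda_1\ge\lambda$.

The Poisson moments and Lemma 1 give
\[
1=\int H(\ell)\,d\rho,\qquad\langle N\rangle=\int\ell\,d\rho,\qquad\langle N^q\rangle=\sum_js_j\int\ell^j\,d\rho .
\]
Let a bar denote the average over the probability measure $\ell\,d\rho/\langle N\rangle$. Then $H(\lambda_1)/\lambda_1=\overline{H(\ell)/\ell}\ge H(\bar\ell)/\bar\ell$, so that $\bar\ell\ge\lambda_1$. Consequently
\[
\frac{\langle N^q\rangle}{\langle N\rangle}=\sum_js_j\,\overline{\ell^{\,j-1}}\ge\sum_js_j\lambda_1^{j-1},
\]
which means that $\langle N^q\rangle/\langle N\rangle^q\ge{\cal D}_q(\lambda_1)$.

It remains to show that ${\cal D}_q$ increases. By Lemma 2(ii),
\[
\frac{d\ln{\cal D}_q}{d\ln\lambda}=\frac{\sum_j(j-1)s_j\lambda^j}{\sum_js_j\lambda^j}-(q-1)\,d(\lambda)
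\ge\frac{\sum_{j=1}^{q-1}[\,7js_{j+1}-2(q-j)s_j\,]\lambda^{j+1}}{(2\lambda+7)\sum_js_j\lambda^j}.
\]
For $q=2,3,4,5$ the lists of $s_j$ are
\[
(1,\tfrac12),\quad(1,\tfrac32,\tfrac13),\quad(1,\tfrac72,2,\tfrac14),\quad(1,\tfrac{15}2,\tfrac{25}3,\tfrac52,\tfrac15).
\]
The corresponding square brackets are
\[
(\tfrac32),\quad(\tfrac{13}2,\tfrac53),\quad(\tfrac{37}2,14,\tfrac54),\quad(\tfrac{89}2,\tfrac{215}3,\tfrac{115}6,\tfrac35).
\]
All of them are positive. $\square$

\subsection{Black disk limit}

As $\lambda\to\infty$ we have $M_\nu\sim\lambda^\nu/\nu$ and $1-R_G\sim2\ln2/H(\lambda)$. The optimal bound (\ref{main}) therefore behaves as
\begin{equation}
c_q\,{\cal C}_q\sim\frac{c_q}{q}\left(\frac{2\gamma\ln2}{1-R}\right)^{q-1}\qquad(R\to1).
\label{asym}
\end{equation}
The distributions themselves are also constrained at every energy.

\medskip\noindent
\textbf{Theorem 3.} \emph{Under (L), the models (\ref{string}) and (\ref{agk}) satisfy, for all $z>0$ and $N\ge1$,}
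\begin{equation}
z\,\Phi(z)\le\frac{1-R}{\gamma},\qquad N\,\Pi_N\le1-R .
\label{point}
\end{equation}

\emph{Proof.} Since $G(x)/x$ decreases,
\[
1-R=\int d\rho(\ell)\;2\int_{\ell/2}^\ell\frac{G(x)}x\,dx\ge\int G(\ell)\,d\rho(\ell).
\]
The density of $\ln X$ is $w(x)G(x)\le\int_{\ell>x}G(\ell)\,d\rho\le1-R$. So the density of $\gamma\ln X$ is at most $(1-R)/\gamma$. Adding the independent variable $\ln\eta$ preserves this bound, and the density of $\ln z$ is $z\Phi(z)$. Finally,
\[
N\Pi_N=\int d\rho(\ell)\int_0^\ell\frac{x^{N-1}e^{-x}}{(N-1)!}\,dx .
\]
The inner integral is the probability that a Poisson variable of mean $\ell$ is at least $N$. It is therefore at most $G(\ell)$. $\square$

\medskip
If $\sigma_{el}/\sigma_{tot}\to1/2$ while $\gamma$ stays away from zero, then $\Phi(z)\to0$ for every $z>0$, and no limiting KNO function exists. By Eq.~(\ref{real}), a real part with fixed $\kappa^2<2\ln 2$ does not change this conclusion.

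Nor is scaling restored by the suppressed yield $m(N)\propto N/(1+\sqrt{N/N_0})$ that Ref.~\cite{LR2} uses to model color reconnection. To see this, let $m$ be the mean multiplicity at fixed $N$, normalized to $\langle m\rangle=1$. Suppose that $m(N)/N^\gamma$ is nondecreasing for some $0<\gamma\le1$. In the example just quoted, $\gamma=1/2$. Equation~(\ref{point}) and the inequality $\sum_{N\le L}N^{\gamma-1}\le L^\gamma/\gamma$ give
\[
\sum_{m(N)\le\tau}m(N)\Pi_N\le\frac{(1-R)\,\tau}{\gamma}.
\]
Under the probabilities $m(N)\Pi_N$, the $t$-quantile of $m$ is thus at least $\gamma t/(1-R)$. Integrating its $(q-1)$th power over $t$, we find
\begin{equation}
C_q\ge\langle m^q\rangle\ge\frac1q\left(\frac{\gamma}{1-R}\right)^{q-1}.
\end{equation}

A condition such as (L) is necessary for these conclusions. For $\delta>0$ take $\Omega=\lambda(1-b^2/b_0^2)_+^{1/\delta}$, so that $\Omega^\delta$ is convex in $b^2$. As $\lambda\to\infty$ we have $R\to1$, while $C_q$ tends to the finite value $c_q(1+\gamma/\delta)^q/(1+q\gamma/\delta)$. Condition (L) is the limit $\delta\to0$ of this convexity, and no positive $\delta$ can replace it.

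\subsection{$U$-matrix scheme}

In the scheme of Ref.~\cite{OT}, with an absorptive Born term $\Omega/2$, the profile is $T(x)=2x/(4+x)$ and $G=2T-T^2$. Then
\[
G=\frac{16x}{(4+x)^2},\qquad H=\frac{4x}{4+x},\qquad y=\frac x4 .
\]
Define $X$, $R_G(\lambda)=\langle y(X_\lambda)\rangle$, $M_\nu$ and ${\cal C}_q$ by the same integrals with these functions. Now $R_G$ increases from 0 to infinity.

\medskip\noindent
\textbf{Theorem 4.} \emph{In the $U$-matrix scheme, let $f=x^\gamma$ and $q>1$. The bound (\ref{main}) holds for all profiles that satisfy (L) and $R\ge R_G(\lambda)$ if and only if $q\gamma\ge1$.}

\emph{Proof.} Lemma 1 and Eqs.~(\ref{hyp}) and (\ref{cross}) are unchanged. Lemma 2(i) holds because $H/G=1+x/4$ increases. Hence $x/x_*$ is below 1 for $t<t_0$ and is nondecreasing for $t>t_0$.

Define $c$ by $\langle X^\gamma\rangle=c^\gamma\langle X_\lambda^\gamma\rangle$. If $c\ge1$, Lemma 3 applies to $g=x^\gamma$ and $g_*=c^\gamma x_*^\gamma$, and it gives Eq.~(\ref{main}) for any $\gamma$. Taking $X=X_{\lambda'}$ with $\lambda'>\lambda$, and treating equality as in Theorem 1, we also see that ${\cal C}_q$ is strictly increasing.

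If $c<1$ and $q\gamma\ge1$, apply Lemma 3 to $g=x$ and $g_*=x_*$. It gives $\langle X^{q\gamma}\rangle\ge\langle X_\lambda^{q\gamma}\rangle$. Since $\langle X^\gamma\rangle<\langle X_\lambda^\gamma\rangle$, Eq.~(\ref{main}) follows again.

Now let $q\gamma<1$, and fix $\lambda_1<\lambda$. Mix the Gaussians $\lambda_1$ and $\lambda_2$ with the fractions $1-\epsilon$ and $\epsilon$ of $\sigma_{in}$, choosing $\epsilon$ so that $R=R_G(\lambda)$. As $\lambda_2\to\infty$ we have $\epsilon\to0$. The moments of $X_{\lambda_2}$ of order less than one stay bounded, because its density falls as $x^{-2}$. Hence $C_q\to c_q{\cal C}_q(\lambda_1)<c_q{\cal C}_q(\lambda)$, and the bound fails. $\square$

\subsection{Comparison with data}

The measured ratio $\sigma_{el}/\sigma_{tot}$ is about 0.175 at the ISR \cite{ISR}, 0.246 at 1.8 TeV \cite{CDF}, 0.257 at 7 TeV \cite{T7} and 0.281 at 13 TeV \cite{T13}. These central values exceed $r_G(\lambda)$ for $\lambda=2,3,4,5$, respectively.

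For the string model we take $K=10.775$ and the exponents of Ref.~\cite{BL}. These are $\gamma=0.48$ at 44.5 GeV and $0.63$ at 1.8 TeV, both fitted, and the extrapolated values $0.704$ at 7 TeV and $0.744$ at 14 TeV. Theorem 1 allows us to use the smaller value $0.70$ at the LHC. Table~\ref{tab} lists the resulting values of Eqs.~(\ref{Cq}) and (\ref{Dq}).

\begin{table}
\caption{\label{tab}Lower bounds in the absorptive eikonal scheme, rounded down. The full phase space data and the DGM predictions are taken from Table II of Ref.~\cite{Beggio}. Errors in the cross section ratios and in $\gamma$ are not propagated.}
\begin{ruledtabular}
\begin{tabular}{ccclcccc}
$\sqrt s$ (GeV) & $\lambda$ & $r_G$ & & $C_2$ & $C_3$ & $C_4$ & $C_5$\\
\hline
44.5 & 2 & 0.172 & string, $\gamma=0.48$ & 1.25 & 1.85 & 3.09 & 5.74\\
 & & & cut Pomerons & 1.31 & 2.32 & 5.16 & 13.7\\
 & & & data & 1.28(4) & 1.95(7) & 3.40(17) & 6.58(47)\\
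\hline
1800 & 3 & 0.220 & string, $\gamma=0.63$ & 1.36 & 2.25 & 4.31 & 9.22\\
 & & & cut Pomerons & 1.40 & 2.69 & 6.46 & 18.3\\
 & & & data & 1.47(2) & 2.78(3) & 6.23(7) & 15.91(21)\\
\hline
7000 & 4 & 0.254 & string, $\gamma=0.70$ & 1.43 & 2.55 & 5.30 & 12.3\\
 & & & cut Pomerons & 1.47 & 2.98 & 7.49 & 21.9\\
 & & & DGM & 1.58 & 3.19 & 7.46 & 19.21\\
\hline
13000 & 5 & 0.280 & string, $\gamma=0.70$ & 1.46 & 2.66 & 5.69 & 13.7\\
 & & & string, $\gamma=0.48$ & 1.29 & 2.01 & 3.59 & 7.18\\
 & & & cut Pomerons & 1.53 & 3.22 & 8.35 & 25.0\\
 & & & DGM & 1.65 & 3.51 & 8.71 & 23.88\\
\end{tabular}
\end{ruledtabular}
\end{table}

At the ISR the string bound on $C_2$ lies within about two percent of the measured value. At 7 TeV, every string model of our class with $\gamma\ge0.70$ and this $K$ has $C_2\ge1.43$ and $C_5\ge12.3$, well above the ISR data. Given the exponent, the KNO violation predicted in Ref.~\cite{Beggio} is therefore independent of the partonic content of the eikonal and of the number of channels. About half of the predicted rise of $C_2$ up to 7 TeV is unavoidable. If a real part with $\kappa\le1/3$ is allowed, Eq.~(\ref{real}) shows that the bounds for $\lambda=4$ still hold at 13 TeV.

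The second string entry at 13 TeV shows the role of the exponent. With $\gamma$ frozen at its ISR value, the bound barely exceeds the ISR data. Since the bound is attained, the present cross section ratio cannot by itself force a large violation. A large violation needs a growing $\gamma$, a broader elementary distribution, or a departure from the extremal Gaussian profile.

For cut Pomerons, the bound on $C_5$ at the ISR is twice the measured value. It is well known that full phase space distributions require the energy to be shared among the Pomerons \cite{DPM}. Theorem 2 shows that no choice of form factors within (L), of channels or of single-Pomeron fluctuations can replace that effect. This comparison assumes, as in Ref.~\cite{Beggio}, that the measured event sample can be identified with $\sigma_{in}$.

\section{Concluding Remarks}

We have turned the connection between the rise of $\sigma_{el}/\sigma_{tot}$ and KNO violation into an optimal inequality. In the eikonal string model under condition (L), the values of $C_q$ allowed at $R=R_G(\lambda)$ are exactly those with $C_q\ge c_q{\cal C}_q(\lambda)$. This holds for every rank $q>1$ and every exponent $\gamma>0$, with no restriction on the number of channels. The bound increases with $R$ and diverges at the black disk. The Gaussian is also extremal for $C_2,\dots,C_5$ of cut Pomerons, and it is extremal in the $U$-matrix scheme exactly when $q\gamma\ge1$.

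These results are bounds within the stated models, and they do not replace a fit of $P_n$. They rest on condition (L) and on a relation between multiplicity and opacity that is not derived from QCD. They do not cover enhanced Pomeron diagrams. Within these limits, a measurement of $\sigma_{el}/\sigma_{tot}$ and of one moment at the same energy now tests the whole class of eikonals at once.

\begin{thebibliography}{99}
\bibitem{KNO} Z. Koba, H. B. Nielsen and P. Olesen, Nucl. Phys. B \textbf{40}, 317 (1972).
\bibitem{Review} J. F. Grosse-Oetringhaus and K. Reygers, J. Phys. G \textbf{37}, 083001 (2010).
\bibitem{Barshay} S. Barshay, Phys. Lett. B \textbf{42}, 457 (1972).
\bibitem{Deus} J. Dias de Deus, Nucl. Phys. B \textbf{59}, 231 (1973).
\bibitem{Lam} C. S. Lam and P. S. Yeung, Phys. Lett. B \textbf{119}, 445 (1982).
\bibitem{BMV} P. C. Beggio, M. J. Menon and P. Valin, Phys. Rev. D \textbf{61}, 034015 (2000).
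\bibitem{JS} L. L. Jenkovszky and B. V. Struminsky, arXiv:hep-ph/0205322.
\bibitem{Beggio} P. C. Beggio, arXiv:1701.08574.
\bibitem{BL} P. C. Beggio and E. G. S. Luna, Nucl. Phys. A \textbf{929}, 230 (2014).
\bibitem{OT} R. Oueslati and A. Trabelsi, J. High Energy Phys. 07 (2024) 100.
\bibitem{LR1} E. G. S. Luna and M. G. Ryskin, Phys. Rev. D \textbf{110}, 094007 (2024).
\bibitem{LR2} E. G. S. Luna and M. G. Ryskin, arXiv:2603.27778.
\bibitem{KN} S. Karlin and A. Novikoff, Pacific J. Math. \textbf{13}, 1251 (1963).
\bibitem{SS} M. Shaked and J. G. Shanthikumar, \emph{Stochastic Orders} (Springer, New York, 2007).
\bibitem{GW} M. L. Good and W. D. Walker, Phys. Rev. \textbf{120}, 1857 (1960).
\bibitem{AGK} V. A. Abramovsky, V. N. Gribov and O. V. Kancheli, Sov. J. Nucl. Phys. \textbf{18}, 308 (1974).
\bibitem{TM} K. A. Ter-Martirosyan, Phys. Lett. B \textbf{44}, 377 (1973).
\bibitem{ISR} U. Amaldi and K. R. Schubert, Nucl. Phys. B \textbf{166}, 301 (1980).
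\bibitem{CDF} F. Abe \emph{et al.} (CDF Collaboration), Phys. Rev. D \textbf{50}, 5550 (1994).
\bibitem{T7} G. Antchev \emph{et al.} (TOTEM Collaboration), Europhys. Lett. \textbf{101}, 21004 (2013).
\bibitem{T13} G. Antchev \emph{et al.} (TOTEM Collaboration), Eur. Phys. J. C \textbf{79}, 103 (2019).
\bibitem{DPM} A. Capella, U. Sukhatme, C.-I. Tan and J. Tran Thanh Van, Phys. Rep. \textbf{236}, 225 (1994).
\end{thebibliography}

\end{document}
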